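\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\one}{\mathbf{1}}

\title{Needle Decompositions and Geometric Inequalities for Log-Concave Measures on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize the measures on a graph that admit a needle decomposition in the sense of Klartag. A measure can be split into balanced log-affine measures on geodesics, guided by a Lipschitz function, if and only if its entropy is concave along transports of length two. The condition holds for products of log-concave sequences and for $L^\natural$-log-concave measures on $\Z^d$, and for Ising models at high temperature. As a consequence, the localization theorem and the sharp dilation inequality of Marsiglietti and Melbourne extend from $\Z$ to every dimension, with no loss in the constants. Their Pr\'ekopa-Leindler inequality extends as well, without its unimodality assumption and with a curvature term.
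\end{abstract}

\vskip5mm
{\bf Keywords:} log-concave sequence, localization lemma, needle decomposition, dilation inequality, entropic curvature

\section{Introduction}

A positive sequence $\mu$ on an interval of $\Z$ is log-concave if $\mu(n)^2\ge\mu(n-1)\mu(n+1)$, and log-affine if equality holds. Marsiglietti and Melbourne \cite{MM} showed that the extreme points of the log-concave probability sequences under one linear constraint are log-affine. This is a counterpart on $\Z$ of the localization lemma of convex geometry \cite{LS,KLS,FG}. They deduced a four function theorem, a Pr\'ekopa-Leindler inequality for unimodal functions, and a discrete form of the dilation inequality of Nazarov, Sodin and Volberg \cite{NSV} (see also \cite{BN,Fra}).

The theory on $\Z$ has since been applied and developed in several directions, see for instance \cite{AAMM,JMNS,AAM}. In the continuous setting, however, the main use of localization is to reduce a problem in high dimension to one on a segment. Log-concavity on $\Z^d$ is an active subject \cite{FGR,BP}, but we know of no such reduction on $\Z^d$, or even on $\{0,1\}^d$. Klartag \cite{Kla} extended localization to Riemannian manifolds, and Cavalletti and Mondino \cite{CM} to essentially non-branching metric measure spaces. Both constructions partition the space into geodesics, and rely on the fact that these do not branch. In a lattice, geodesics branch at every step.

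In this article we prove a needle decomposition on graphs, in which the needles may overlap, and we determine exactly when it exists. Call a measure $\mu$ log-concave on a graph if
\begin{equation}\label{intro-lc}
 \log\mu(M(A,B))\ \ge\ \tfrac12 H_\mu(X)+\tfrac12 H_\mu(Z)
\end{equation}
whenever $A,B$ are finite sets at distance two and $X\in A$, $Z\in B$ are random vertices at distance two. Here $M(A,B)$ is the set of vertices adjacent to both sets, and $H_\mu$ is the entropy relative to $\mu$. On $\Z$ this is the usual notion. Our main result, Theorem \ref{main}, gives for every finitely supported $h$ with $\int h\,d\mu=0$ a decomposition
\begin{equation}\label{intro-dec}
 \mu=\sum_\alpha\nu_\alpha,\qquad \int h\,d\nu_\alpha=0,
\end{equation}
where each $\nu_\alpha$ is a log-affine sequence carried by a shortest path. As in \cite{Kla}, the paths follow the gradient of a single Lipschitz function, and in this form the statement is equivalent to \eqref{intro-lc}. The theorem allows a variable curvature bound, which on $\Z$ corresponds to the arbitrary reference measure of \cite{MM}.

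The hypothesis is easy to verify. It follows from the local criterion for entropic curvature of Rapaport and Samson \cite{RS}, and so holds for all products of log-concave sequences on the nearest neighbor lattice. It also holds for all $L^\natural$-log-concave measures on $\Z^d$ with the $\ell^\infty$ adjacency.

We give several applications. In Theorem \ref{dilation} we prove that every log-concave probability measure on a graph satisfies the dilation inequality
\[
 \mu(A)\ge\mu(A_\delta)^\delta,
\]
where $A_\delta$ is defined as in \cite{MM}, with geodesics in place of intervals. The exponent is the optimal one from dimension one. In Theorem \ref{PL} we remove both restrictions, to $\Z$ and to unimodal functions, from the Pr\'ekopa-Leindler inequality of \cite{MM}. For subsets $A,B$ of $\{0,1\}^d$ at distance $n$, it shows that the set of $t$-intermediate points satisfies
\begin{equation}\label{intro-bm}
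 \log|M_t(A,B)|\ge(1-t)\log|A|+t\log|B|+t(1-t)\frac{n(n-1)}{d}
\end{equation}
for all $t\in(0,1)$. Ollivier and Villani \cite{OV} proved such an inequality for $t=1/2$, with last term $n^2/(16d)$.

Section 2 contains the definitions and examples, followed by the proof of the decomposition theorem and the resulting localization lemma. Section 3 treats in turn the four function theorem, the Pr\'ekopa-Leindler inequality, the dilation inequality, and deviation bounds.

\section{Characterization of Measures with a Needle Decomposition}

Throughout, $G$ is a connected, locally finite graph with vertex set $V$ and graph distance $\dist$, and $x\sim y$ means that $x,y$ are adjacent. A geodesic is a path $x_0,\dots,x_m$ with $\dist(x_0,x_m)=m$, where $m=0$ is allowed. We identify measures with their mass functions, and $\mu$ is always positive on $V$.

All random vertices take finitely many values. If $X$ has mass function $p_X$, we write $H(X)$ for its Shannon entropy and
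\[
 H_\mu(X)=\E\log\frac{\mu(X)}{p_X(X)}=H(X)+\E\log\mu(X).
\]
By Jensen's inequality,
\begin{equation}\label{gibbs}
 H_\mu(X)\le\log\mu(S)\qquad\text{if $X$ takes values in $S$.}
\end{equation}
For $A,B\subset V$, let $M(A,B)$ be the set of vertices having a neighbor in $A$ and a neighbor in $B$. We call $(X,Z)$ a \emph{two-step pair} if $\dist(X,Z)=2$ almost surely and the supports $A$ of $X$ and $B$ of $Z$ satisfy $\dist(A,B)=2$.

\begin{defn}\label{def-lc}
Let $q\colon V\to(0,\infty)$. The measure $\mu$ is $q$-factor log-concave on $G$ if every two-step pair satisfies
\begin{equation}\label{lc}
 \sum_{y\in M(A,B)}\frac{\mu(y)}{\sqrt{q(y)}}\ \ge\ \exp\Big(\frac{H_\mu(X)+H_\mu(Z)}2\Big).
\end{equation}
When $q\equiv1$ we say that $\mu$ is log-concave on $G$.
\end{defn}

This is a weak, two-step form of the displacement convexity of relative entropy, whose versions on graphs are studied in \cite{OV,GRST14,Sam,RS}.

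\begin{defn}
A $q$-needle is a measure $\nu$ whose support is a geodesic $x_0,\dots,x_m$ and which satisfies
\[
 \nu(x_i)^2=q(x_i)\,\nu(x_{i-1})\,\nu(x_{i+1}),\qquad 0<i<m.
\]
\end{defn}

For constant $q$ this means $\nu(x_i)=Cr^iq^{-i^2/2}$ with $C,r>0$. In particular, $1$-needles are log-affine.

\begin{ex}[Sequences]\label{ex-Z}
On an interval of $\Z$, condition \eqref{lc} is equivalent to $\mu(n)^2\ge q(n)\mu(n-1)\mu(n+1)$. For necessity, take $X$ and $Z$ constant. For sufficiency, note that $Y=(X+Z)/2$ determines $(X,Z)$, because $A\cap B=\emptyset$. Thus $2H(Y)\ge H(X)+H(Z)$, and \eqref{lc} follows from \eqref{gibbs} applied to $Y$ and the measure $\mu/\sqrt q$. Log-concavity with respect to a reference measure $\gamma$ is the case $q(n)=\gamma(n)^2/(\gamma(n-1)\gamma(n+1))$.
\end{ex}

We next show that \eqref{lc} follows from the criterion of Rapaport and Samson \cite{RS}. Let $L(x,y)>0$ be given for $x\sim y$, with $\mu(x)L(x,y)=\mu(y)L(y,x)$. For $\dist(x,z)=2$ and $x\sim y\sim z$, put
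\[
 L^2(x,z)=\sum_{y:\,x\sim y\sim z}L(x,y)L(y,z),\qquad
 \ell(x,y,z)=\frac{L(x,y)L(y,z)}{L^2(x,z)}=\ell(z,y,x).
\]

\begin{prop}\label{criterion}
Let $K>0$. Suppose that for every $x\in V$ and every probability vector $a$ on the neighbors of $x$,
\begin{equation}\label{RS}
 \sum_{z:\,\dist(x,z)=2}L^2(x,z)\prod_{y:\,x\sim y\sim z}\Big(\frac{a(y)}{L(x,y)}\Big)^{2\ell(x,y,z)}\le K .
\end{equation}
Then $\mu$ is $K^{-2}$-factor log-concave on $G$.
\end{prop}

\begin{proof}
We use a two-step version of the Schr\"odinger bridges of \cite{Sam,RS}. Given a two-step pair, consider all laws $\pi$ of paths $X\sim Y\sim Z$ in which $X$ and $Z$ have the given marginal laws. For each of them, $\dist(X,Z)=2$ and $Y\in M(A,B)$. Choose $\pi$ to minimize
\[
 \E\log\frac{\pi(X,Y,Z)}{\mu(X)L(X,Y)L(Y,Z)} .
\]
Then $Y$ has conditional law $\ell(X,\cdot,Z)$ given $(X,Z)$, and $X,Z$ are conditionally independent given $Y$. Indeed, resampling to enforce either property preserves the laws of $X$ and $Z$, and strictly lowers the functional if it changes $\pi$.

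On the support of $\pi$, with the usual notation for conditional probabilities, we therefore have
\[
 \pi(x,y,z)=p_X(x)\,\pi(z|x)\,\ell(x,y,z)=p_Z(z)\,\pi(x|z)\,\ell(x,y,z)
 =\frac{p_X(x)\pi(y|x)\,p_Z(z)\pi(y|z)}{p_Y(y)} .
\]
Set
\[
 \Theta=\frac{L^2(x,z)}{\pi(z|x)}\Big(\frac{\pi(y|x)}{L(x,y)}\Big)^2,\qquad
 \Theta'=\frac{L^2(z,x)}{\pi(x|z)}\Big(\frac{\pi(y|z)}{L(z,y)}\Big)^2 .
\]
The three expressions for $\pi$ and reversibility give
\[
 \Theta\Theta'=\frac{\mu(x)}{p_X(x)}\,\frac{\mu(z)}{p_Z(z)}\,\frac{p_Y(y)^2}{\mu(y)^2}.
\]
Average $\log\Theta$ over $Y$ given $(X,Z)$, and then apply Jensen's inequality in $Z$ given $X$. By \eqref{RS} with $a(y)=\pi(y|x)$, we get $\E\log\Theta\le\log K$. The same holds for $\Theta'$. Hence $H_\mu(X)+H_\mu(Z)-2H_\mu(Y)\le2\log K$, and \eqref{gibbs} finishes the proof.
\end{proof}

\begin{ex}[Products and Ising models]\label{ex-prod}
Let $V\subset\Z^d$ be a product of intervals, with the nearest neighbor adjacency, and take $L(x,y)=\sqrt{\mu(y)/\mu(x)}$. The left side of \eqref{RS} becomes
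\[
 \sum a(y)a(y')\sqrt{\frac{\mu(x)\,\mu(y+y'-x)}{\mu(y)\,\mu(y')}},
\]
summed over the ordered pairs of neighbors $y,y'$ of $x$, possibly equal, with $y+y'-x\in V\setminus\{x\}$.

If $\mu$ is a product of log-concave sequences, each square root is at most $1$, so $\mu$ is log-concave on $G$. If moreover $V=\{0,1\}^d$ with $d\ge2$, the sum is $1-\sum a(y)^2\le1-1/d$, so $\mu$ is $e^{2/d}$-factor log-concave.

Now let $\mu(x)=\exp(\sum_{k<l}J_{kl}x_kx_l+\sum_kb_kx_k)$ on $\{0,1\}^d$, with $J$ symmetric and zero on the diagonal. The sum is at most $\sum_{k\ne l}a_ka_le^{|J_{kl}|/2}$. Thus $\mu$ is log-concave on $G$ if the matrix $(e^{|J_{kl}|/2}-1)_{k,l}$ has operator norm at most $1$.
\end{ex}

A nonzero function $\mu\colon\Z^d\to[0,\infty)$ is \emph{$L^\natural$-log-concave} if, rounding each coordinate,
\begin{equation}\label{Lnat}
 \mu\Big(\Big\lfloor\frac{x+z}2\Big\rfloor\Big)\,\mu\Big(\Big\lceil\frac{x+z}2\Big\rceil\Big)\ge\mu(x)\mu(z),\qquad x,z\in\Z^d .
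\end{equation}
This says that $-\log\mu$ is $L^\natural$-convex in the sense of \cite{Mur}. The class contains $\prod_k\mu_k(x_k)\prod_{k<l}\mu_{kl}(x_k-x_l)$ whenever the factors are log-concave. It thus includes the integer-valued Gaussian free field at every temperature.

\begin{prop}\label{prop-L}
Let $\mu$ be $L^\natural$-log-concave with support $V$, and join $x,y\in V$ when $\|x-y\|_\infty=1$. Then the graph is connected, and $\mu$ is log-concave on it.
\end{prop}

\begin{proof}
If $x,z\in V$ and $\|x-z\|_\infty=n\ge2$, then $\lfloor(x+z)/2\rfloor\in V$ is within $\lceil n/2\rceil<n$ of both points. Connectedness follows by induction.

Given a two-step pair, consider all laws of triples $(X,Y,Z)$ in $\Z^d$ such that $X$ and $Z$ have the given marginal laws, and $I=Y-X$ and $J=Z-Y$ lie in $\{-1,0,1\}^d$. Put $c(v)=\sum_kv_k^2+\sum_{k<l}(v_k-v_l)^2$. Among the laws minimizing $\E[c(I)+c(J)]$, take the unique one with the largest entropy.

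We have $2c(I)+2c(J)=c(Z-X)+c(I-J)$ and $I-J\equiv Z-X\pmod 2$. Given $Z-X$, all the squares in $c(I-J)$ are simultaneously minimal exactly when $\pm(I-J)$ is the indicator of the odd coordinates of $Z-X$. This choice is admissible. Hence $Y$ and $Y'=X+Z-Y$ are the two rounded midpoints in \eqref{Lnat}, and they belong to $M(A,B)$.

By uniqueness, the law is invariant under exchanging $Y$ and $Y'$, that is, $I$ and $J$. So \eqref{Lnat} gives $2\E\log\mu(Y)\ge\E\log\mu(X)+\E\log\mu(Z)$. The invariance also gives
\[
 H(X,Y,Z)\le H(X)+H(I|X)+H(J|X)=2H(X,Y)-H(X),
\]
and likewise $H(X,Y,Z)\le2H(Y,Z)-H(Z)$. Making $X,Z$ conditionally independent given $Y$ preserves the constraints and the cost. By maximality, $H(X,Y,Z)=H(X,Y)+H(Y,Z)-H(Y)$. Adding the two bounds yields $H(X)+H(Z)\le2H(Y)$. Therefore $H_\mu(X)+H_\mu(Z)\le2H_\mu(Y)$, and we conclude by \eqref{gibbs}.
\end{proof}

We can now state the main result. Given $h\colon V\to\R$ and a measure $w$ on a path $x_0,\dots,x_m$, define the \emph{flux}
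\[
 F_i(w)=\sum_{l=0}^ih(x_l)w(x_l),\qquad 0\le i\le m.
\]
Thus $F_m(w)=\int h\,dw$.

\begin{thm}\label{main}
For $\mu,q\colon V\to(0,\infty)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\mu$ is $q$-factor log-concave on $G$.
\item[(ii)] For every finitely supported $h\colon V\to\R$ with $\int h\,d\mu=0$, there are a $1$-Lipschitz function $u\colon V\to\Z$ and a decomposition $\mu=\sum_\alpha\nu_\alpha$ into $q$-needles, all but finitely many of them point masses, with the following property. Each $\nu_\alpha$, carried by the geodesic $x_0,\dots,x_m$, satisfies
\[
 \int h\,d\nu_\alpha=0,\qquad\text{and}\qquad u(x_{i+1})=u(x_i)+1,\quad F_i(\nu_\alpha)>0\quad\text{for }i<m.
\]
\end{enumerate}
\end{thm}

As in \cite{Kla}, the function $u$ will be a Kantorovich potential. It does not determine the needles, and we find them as an equilibrium, in the manner of Arrow and Debreu \cite{AD}. Each vertex has a price. Paths move toward low prices, and their weights become more log-convex where the price drops. A fixed point theorem gives prices at which the paths use exactly the mass $\mu$. Condition \eqref{lc} then shows that the price never drops.

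The following lemma provides the weights on a single path.

\begin{lem}\label{pathlemma}
Let $a=(a_0,\dots,a_m)$ be real numbers with $a_0>0>a_m$. There are positive numbers $v_0=1,v_1,\dots,v_m$ such that the sums $S_i=\sum_{l\le i}a_lv_l$ are nonnegative, $S_m=0$, and for $0<i<m$,
\[
 v_i^2\le v_{i-1}v_{i+1},\qquad\text{with equality if }S_{i-1}>0.
\]
\end{lem}

\begin{proof}
The polynomials $P_k(s)=\sum_{l\le k}a_ls^l$ are positive near $0$, and $P_m(s)<0$ for large $s$. Let $r=r(a)$ be the least positive number at which one of them vanishes. We prove the lemma by induction on $m$, with the extra claim that $v_1=r(a)$.

Let $k\ge1$ be the largest index with $P_k(r)=0$. If $k=m$, take $v_l=r^l$. Otherwise, the polynomials of $a'=(a_{k+1},\dots,a_m)$ satisfy $P'_j(r)=r^{-k-1}P_{k+1+j}(r)>0$. In particular $a_{k+1}>0$, so $a'$ satisfies the hypothesis. For $0<\theta\le1$, summation by parts gives
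\[
 P'_j(\theta r)=\theta^jP'_j(r)+\sum_{l<j}(\theta^l-\theta^{l+1})P'_l(r)>0,
\]
so $r(a')>r$. Let $v'$ be the sequence given by induction for $a'$. Put $v_l=r^l$ for $l\le k$ and $v_{k+1+j}=r^{k+1}v'_j$. The required relation holds with equality for $i\le k$. It holds for $i=k+1$ because $r<v_1'$ and $S_k=0$. The remaining conditions are inherited from $v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i). We may suppose $h\not\equiv0$. Call $x$ a \emph{source} if $h(x)>0$ and a \emph{sink} if $h(x)<0$.

\medskip\noindent\emph{Step 1: the guiding function.}
Choose a $1$-Lipschitz $u\colon V\to\Z$ minimizing $\int uh\,d\mu$. This is possible because the integral takes only finitely many values. Write $x\to y$ if $x\sim y$ and $u(y)=u(x)+1$. Directed paths are geodesics. Call $U$ \emph{closed} if $x\in U$ and $x\to y$ imply $y\in U$. In that case $u-\one_U$ is $1$-Lipschitz, so
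\begin{equation}\label{hall}
 \int_Uh\,d\mu\le0 .
\end{equation}
Apply this to the set of vertices reachable from a given source, and to the set of vertices from which a given sink cannot be reached. We see that every source leads to a sink, and every sink is reached from a source.

Let $D$ be the union of all directed paths from a source to a sink. It is finite, it contains the support of $h$, and it contains every directed path between two of its points. Hence \eqref{hall} also holds for sets that are closed within $D$. Vertices outside $D$ will be point masses in the decomposition, and from now on we work in $D$. A vertex with no successor in $D$ is called \emph{terminal}. Terminal vertices are sinks.

\medskip\noindent\emph{Step 2: threads.}
For $\psi\in\R^D$ put
\[
 \psi^+(y)=\min_{z:\,y\to z}\psi(z),\qquad \rho(y)=\max\{\psi(y)-\psi^+(y),0\},
\]
with $\psi^+=+\infty$ at terminal vertices. A \emph{$\psi$-thread} from a source $x_0$ is a measure with positive masses $w_i=w(x_i)$ on a directed path $x_0\to\dots\to x_m$ such that:
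\begin{enumerate}
\item[(T1)] $\psi(x_{i+1})=\psi^+(x_i)$ for $i<m$;
\item[(T2)] $x_m$ is a sink with $\psi\le\psi^+$, and every earlier sink of the path has $\psi\ge\psi^+$;
\item[(T3)] $w_0=1$, all $F_i(w)$ are nonnegative, and $F_m(w)=0$;
\item[(T4)] $w_i^2\le q(x_i)e^{-\rho(x_i)}w_{i-1}w_{i+1}$ for $0<i<m$, with equality if $F_{i-1}(w)>0$.
\end{enumerate}
If $h(x)=0$, the only thread from $x$ is, by definition, the unit mass at $x$. For $h(x)\ge0$, let $\mathcal T_x(\psi)\subset\R^D$ be the set of threads from $x$.

We need three facts, all trivial when $h(x)=0$. For positive numbers $c_i$, let $b=b(c)$ be the sequence with $b_0=b_1=1$ and $b_i^2=c_ib_{i-1}b_{i+1}$.

\smallskip
(a) \emph{$\mathcal T_x(\psi)$ is nonempty.} Follow minimizers of $\psi$ from $x$ until the first sink with $\psi\le\psi^+$. This happens at a terminal vertex at the latest. Take $c_i=q(x_i)e^{-\rho(x_i)}$, apply Lemma \ref{pathlemma} to $a_i=h(x_i)b_i$, and put $w_i=b_iv_i$.

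\smallskip
(b) \emph{There is $C\ge1$, independent of $\psi$, such that $w\le C$ for every thread.} Take $c_i=q(x_i)$. By (T4), $v=w/b$ is log-convex with $v_0=1$. So $v_i\le\bar v^{\,i/m}$, where $\bar v=\max\{1,v_m\}$. Since $F_m(w)=0$ and $h(x_m)\ne0$, we get $v_m\le C'\bar v^{\,(m-1)/m}$, with $C'$ depending only on $h$, $q$ and the path. This bounds $\bar v$, and there are finitely many paths.

\smallskip
(c) \emph{The map $\psi\mapsto\mathcal T_x(\psi)$ has a closed graph.} On a fixed path, (T1)--(T4) are closed conditions on $(\psi,w)$. So it suffices to bound the masses away from zero when $\psi$ is bounded. Take $c_i=q(x_i)e^{-\rho(x_i)}$, so that $b$ is bounded above and away from zero, and put $v=w/b$. Let $k$ be the first index with $F_k(w)=0$. By (T4), $v_l=v_1^l$ for $l\le k$. Hence $h(x_0)\le\sum_{l=1}^k|h(x_l)|b_lv_1^l$, which bounds $v_1$ from below. Log-convexity gives $v_i\ge v_1^i$ for all $i$.

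\medskip\noindent\emph{Step 3: the fixed point.}
Choose $R>0$ so large that
\begin{equation}\label{choiceR}
 C\mu(D)\sqrt{q(y)}\,e^{-R/2}<\mu(y)\qquad\text{for all }y\in D.
\end{equation}
Put $T(y)=(|D|+\max_Du-u(y))R$. Then $T\ge|D|R$, and $T(y)=T(z)+R$ when $y\to z$. Let $\Psi=\{\psi\in\R^D:|\psi|\le T\}$. For $h(x)\ge0$ define
\[
 \Lambda_x(\psi)=\begin{cases}\{0\}&\text{if }\psi(x)>\psi^+(x),\\ [0,\mu(x)]&\text{if }\psi(x)=\psi^+(x),\\ \{\mu(x)\}&\text{if }\psi(x)<\psi^+(x),\end{cases}
\]
and
\[
 \mathcal D(\psi)=\Big\{\sum_{x\in D:\,h(x)\ge0}\lambda_x\sigma_x\ :\ \lambda_x\in\Lambda_x(\psi),\ \sigma_x\in\conv\mathcal T_x(\psi)\Big\}.
\]
By (a) and (b), this is a nonempty convex subset of $[0,C\mu(D)]^D$. By (b), (c) and Carath\'eodory's theorem, $\mathcal D$ has a closed graph.

Kakutani's theorem \cite{Kak} states that a correspondence from a nonempty compact convex subset of a Euclidean space to itself has a fixed point, provided that its graph is closed and its values are nonempty and convex. Apply it on $\Psi\times[0,C\mu(D)]^D$ to
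\[
 (\psi,\nu)\longmapsto\Big(\operatorname*{argmax}_{\phi\in\Psi}\sum_{y\in D}\phi(y)(\nu(y)-\mu(y))\Big)\times\mathcal D(\psi).
\]
We obtain $\psi\in\Psi$ and $\nu\in\mathcal D(\psi)$ such that
\begin{equation}\label{slack}
 \nu(y)>\mu(y)\ \Rightarrow\ \psi(y)=T(y),\qquad
 \nu(y)<\mu(y)\ \Rightarrow\ \psi(y)=-T(y).
\end{equation}
Write $\nu=\sum_w\lambda_ww$ as a finite sum of threads with $\lambda_w>0$, in such a way that the coefficients of the threads from $x$ add up to an element of $\Lambda_x(\psi)$. We call these threads \emph{active}. Note that $\sum_w\lambda_w\le\mu(D)$.

\medskip\noindent\emph{Step 4: $\nu=\mu$ on $D$.}
Suppose $\rho(y)>0$. Then $\psi(y)>\psi^+(y)>-T(y)$, so $\nu(y)\ge\mu(y)$ by \eqref{slack}. No active thread starts or ends at $y$. So (T4) and (b) give $\nu(y)\le C\mu(D)\sqrt{q(y)}e^{-\rho(y)/2}$. In view of \eqref{choiceR},
\begin{equation}\label{gap}
 \rho<R\quad\text{on }D.
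\end{equation}
If $y$ is not terminal, it follows that $\psi(y)<\psi^+(y)+R\le T(y)$, and hence $\nu(y)\le\mu(y)$.

If $h(y)\ge0$ and $\nu(y)<\mu(y)$, then $\psi(y)=-T(y)<\psi^+(y)$. But then the threads from $y$ alone put mass $\mu(y)$ at $y$, a contradiction. Therefore
\begin{equation}\label{sources}
 \nu=\mu\quad\text{on }D\cap\{h\ge0\}.
\end{equation}

Suppose next that $\nu(y_0)>\mu(y_0)$ at a terminal vertex $y_0$. Let $U$ be the set of vertices reachable from $y_0$ by moving forward along directed edges of $D$ and backward along edges of active threads. Define $\chi=\max\{\psi,\psi^+\}$ on $\{h\ge0\}$, and $\chi=\psi$ on sinks. For any edge $y\to z$, \eqref{gap} gives
\[
 \chi(z)\ge\psi(z)\ge\psi^+(y)>\chi(y)-R .
\]
If the edge belongs to an active thread, then $\chi(z)=\psi(z)$. Otherwise we would have $h(z)\ge0$ and $\psi(z)<\psi^+(z)$, the threads from $z$ would already put mass $\mu(z)$ at $z$, and \eqref{sources} would fail. For such an edge, (T1) and (T2) thus give
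\[
 \chi(y)\ge\psi^+(y)=\psi(z)=\chi(z).
\]
So each move lowers $\chi$ by less than $R$. Since $\chi(y_0)=T(y_0)\ge|D|R$, we have $\chi>0$ on $U$. By \eqref{slack}, $\nu\ge\mu$ at every sink of $U$, with strict inequality at $y_0$.

An active thread that meets $U$ lies in $U$, so $\int_Uh\,d\nu=0$. Together with \eqref{sources}, this yields
\[
 \int_Uh\,d\mu=\sum_{y\in U}h(y)(\mu(y)-\nu(y))>0 .
\]
As $U$ is closed within $D$, this contradicts \eqref{hall}.

Hence $\nu\le\mu$ on $D$. Finally, $\sum_Dh(\mu-\nu)=0$, and by \eqref{sources} every term of this sum is nonpositive. So $\nu=\mu$ at the sinks as well.

\medskip\noindent\emph{Step 5: $\rho\equiv0$.}
Suppose that $\rho(y_1)>0$. Choose $s$ with $\psi^+(y_1)<s<\psi(y_1)$, and set
\[
 S=\{y\in D:\ u(y)=u(y_1),\ \psi^+(y)<s<\psi(y)\},\qquad N=\sum_{y\in S}\frac{\mu(y)}{\sqrt{q(y)}} .
\]
An active thread $w$ that meets $S$ does so in a single vertex $y_w$. Since $\rho(y_w)>0$, this vertex has a predecessor $x_w$ and a successor $z_w$ on the thread. Pick such a thread at random, with probability $\lambda_ww(y_w)/(N\sqrt{q(y_w)})$. These numbers add up to $1$ by Step 4. Put $(X,Y,Z)=(x_w,y_w,z_w)$, and let $A,B$ be the supports of $X,Z$.

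We have $u=u(y_1)-1$ on $A$ and $u=u(y_1)+1$ on $B$, so $(X,Z)$ is a two-step pair. By (T1), $\psi^+>s$ on $A$ and $\psi<s$ on $B$. If $x\sim y\sim z$ with $x\in A$ and $z\in B$, then $x\to y\to z$. Thus $y\in D$, and
\[
 \psi(y)\ge\psi^+(x)>s>\psi(z)\ge\psi^+(y).
\]
This shows that $M(A,B)\subset S$. Hypothesis (i) now gives
\begin{equation}\label{contra}
 2\log N\ge H_\mu(X)+H_\mu(Z).
\end{equation}

On the other hand, put $\xi=N\sqrt{q(Y)}\,w(X)/w(Y)$ and $\zeta=N\sqrt{q(Y)}\,w(Z)/w(Y)$. By (T4), $\xi\zeta\ge N^2e^{\rho(Y)}>N^2$. Since $\nu=\mu$,
\[
 \E\Big[\xi\,\frac{p_X(X)}{\mu(X)}\Big]=\sum_{x\in A}\frac{p_X(x)}{\mu(x)}\sum_{w:\,x_w=x}\lambda_ww(x)\le1 .
\]
Jensen's inequality gives $\E\log\xi\le H_\mu(X)$. In the same way, $\E\log\zeta\le H_\mu(Z)$. Hence $2\log N<H_\mu(X)+H_\mu(Z)$, contradicting \eqref{contra}.

\medskip\noindent\emph{Step 6: the needles.}
Cut each measure $\lambda_ww$ after every index $i$ with $F_i(w)=0$. Each piece has positive flux before its last vertex, and zero flux at that vertex. Since $\rho\equiv0$, the equality case of (T4) shows that it is a $q$-needle. These pieces, together with the point masses of $\mu$ outside $D$, give (ii).

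\medskip\noindent\emph{The converse.}
Assume (ii), let $(X,Z)$ be a two-step pair, and take $h=(p_X-p_Z)/\mu$. For any $\phi\colon V\to\R$, summation by parts along each needle gives
\[
 \E\phi(Z)-\E\phi(X)=\sum_\alpha\sum_{i<m}F_i(\nu_\alpha)\big(\phi(x_{i+1})-\phi(x_i)\big).
\]
Taking $\phi=u$ shows that the fluxes add up to at most $2$. For $\phi=\min\{\dist(\cdot,A),2\}$ the left side equals $2$. So this $1$-Lipschitz function increases by one along every edge of every needle.

A needle that is not a point mass starts in $A$ and ends in $B$. It therefore consists of three vertices $x\in A$, $y\in M(A,B)$, $z\in B$. The point masses lie in $\{h=0\}$. Consequently, giving the endpoints $(x,z)$ of each three-point needle the weight $h(x)\nu_\alpha(x)=|h(z)|\nu_\alpha(z)$ defines a coupling $(X',Z')$ of $p_X$ and $p_Z$. Summing over these needles and using Jensen's inequality,
\begin{align*}
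 \sum_{y\in M(A,B)}\frac{\mu(y)}{\sqrt{q(y)}}&\ge\sum_\alpha\sqrt{\nu_\alpha(x)\nu_\alpha(z)}\\
 &=\E\,|h(X')h(Z')|^{-1/2}\ge\exp\Big(\frac{H_\mu(X)+H_\mu(Z)}2\Big).\qedhere
\end{align*}
\end{proof}

\begin{remark}
Let $V$ be finite, let $\mu$ be a $q$-factor log-concave probability measure, and let $h$ be arbitrary. Applying the theorem to $h-\int h\,d\mu$ writes $\mu$ as a convex combination of probability $q$-needles that all give $h$ the same mean as $\mu$ does. By Example \ref{ex-Z}, the case where $G$ is a path gives the description of extreme points in \cite[Theorem 2.10]{MM}, for every reference measure.
\end{remark}

We deduce a localization lemma in the form given by Lov\'asz and Simonovits \cite{LS}.

\begin{cor}\label{LSlemma}
Let $\mu$ be $q$-factor log-concave on $G$, and let $g_1,g_2\in\ell^1(\mu)$ have positive integrals. Then there is a $q$-needle $\nu$ with $\int g_1\,d\nu>0$ and $\int g_2\,d\nu>0$.
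\end{cor}

\begin{proof}
Replace both functions by $-|g_1|-|g_2|$ outside a finite set, chosen so large that both integrals remain positive. Then lower one of the functions at one vertex so that the integrals agree. The new functions $\tilde g_i\le g_i$ have a finitely supported difference $h$ with integral zero. In the decomposition of Theorem \ref{main}, some needle has $\int\tilde g_1\,d\nu_\alpha>0$, and for it $\int\tilde g_2\,d\nu_\alpha=\int\tilde g_1\,d\nu_\alpha$.
\end{proof}

\section{Applications}

The results of this section apply, in every dimension, to the log-concave measures of Example \ref{ex-prod} and Proposition \ref{prop-L}.

\subsection{A Four Function Theorem on Graphs}

The deduction below is that of Kannan, Lov\'asz and Simonovits \cite{KLS}.

\begin{thm}\label{four}
Let $\mu$ be $q$-factor log-concave on $G$, let $f_1,\dots,f_4\in\ell^1(\mu)$ be nonnegative, and let $\alpha,\beta>0$. If
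\[
 \Big(\int f_1\,d\nu\Big)^\alpha\Big(\int f_2\,d\nu\Big)^\beta\le\Big(\int f_3\,d\nu\Big)^\alpha\Big(\int f_4\,d\nu\Big)^\beta
\]
for every $q$-needle $\nu$, then the same inequality holds for $\mu$.
\end{thm}

\begin{proof}
If it fails for $\mu$, there is $c>0$ such that $f_1-c^\beta f_3$ and $f_2-c^{-\alpha}f_4$ both have positive $\mu$-integral. By Corollary \ref{LSlemma} the same is true for some needle, and the inequality fails for that needle.
\end{proof}

\subsection{Pr\'ekopa-Leindler Inequality}

For $t\in(0,1)$, let $M_t(x,y)$ be the set of vertices $z$ that lie on a geodesic from $x$ to $y$ and satisfy $|\dist(x,z)-t\dist(x,y)|<1$. Let $M_t(A,B)$ be the union of these sets over $x\in A$ and $y\in B$. On $\Z$ the condition reads $|(1-t)x+ty-z|<1$, as in \cite{MM}.

\begin{thm}\label{PL}
Let $\mu$ be $q$-factor log-concave on $G$ for a constant $q\ge1$, and let $t\in(0,1)$. Suppose that $f,g,h\in\ell^1(\mu)$ are nonnegative and that
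\[
 h(z)\ge q^{-t(1-t)n(n-1)/2}f(x)^{1-t}g(y)^t
\]
whenever $z\in M_t(x,y)$ and $n=\dist(x,y)$. Then
\[
 \int h\,d\mu\ge\Big(\int f\,d\mu\Big)^{1-t}\Big(\int g\,d\mu\Big)^t .
\]
\end{thm}

For $q=1$, $V\subset\Z$ and unimodal $f,g$, this is \cite[Theorem 3.8]{MM}. The lattice inequalities of \cite{KL,HKS,IYZ} use rounded Euclidean averages. Those of \cite{GRST14,Sam} on graphs average the hypothesis over all the points of the geodesics from $x$ to $y$.

The one-dimensional input is the following lemma. For $t=1/2$ it is due to Klartag and Lehec \cite{KL}, and the approach through monotone couplings and entropy comes from \cite{GRST21}.

\begin{lem}\label{PL1}
Let $f,g,h\colon\Z\to[0,\infty)$ be finitely supported, and let $U$ be uniform on $[0,1)$. Suppose that
\[
 \E\log h(\lfloor(1-t)i+tj+U\rfloor)\ge(1-t)\log f(i)+t\log g(j)
\]
whenever $f(i)g(j)>0$. Then $\sum h\ge(\sum f)^{1-t}(\sum g)^t$.
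\end{lem}

\begin{proof}
Let $Q\colon(0,1)\to\Z$ be nondecreasing with finitely many values, viewed as a random variable. We claim that
\begin{equation}\label{entropy}
 H(Q)=\iint_{0<a<b<1}\frac{\one\{Q(a)\ne Q(b)\}}{b-a}\,da\,db .
\end{equation}
Indeed, the integral of $1/(b-a)$ over the pairs with $b-a>\varepsilon$ in an interval of length $l>\varepsilon$ is $l\log(l/\varepsilon)-l+\varepsilon$. Subtract the contributions of the level intervals of $Q$ from that of $(0,1)$, and let $\varepsilon\to0$.

We may assume $f,g\not\equiv0$. Let $Q_0,Q_1$ be the quantile functions of $f/\sum f$ and $g/\sum g$, and put $Q^U=\lfloor(1-t)Q_0+tQ_1+U\rfloor$. For $a<b$, the numbers $\Delta_k=Q_k(b)-Q_k(a)$ are nonnegative integers, so
\[
 \P(Q^U(a)\ne Q^U(b))=\min\{1,(1-t)\Delta_0+t\Delta_1\}\ge(1-t)\one\{\Delta_0\ne0\}+t\one\{\Delta_1\ne0\}.
\]
By \eqref{entropy}, $\E H(Q^U)\ge(1-t)H(Q_0)+tH(Q_1)$, where $H(Q^U)$ is computed for fixed $U$. By \eqref{gibbs}, $\log\sum h\ge H(Q^U)+\int_0^1\log h(Q^U)$. Take the expectation in $U$ and use the hypothesis. The result follows, since $H(Q_0)+\int_0^1\log f(Q_0)=\log\sum f$, and likewise for $g$.
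\end{proof}

\begin{proof}[Proof of Theorem \ref{PL}]
By Theorem \ref{four}, it suffices to treat a needle with masses $w_i=Cr^iq^{-i^2/2}$ on a geodesic $x_0,\dots,x_m$. Fix $i,j$, and put $n=|i-j|$, $s=(1-t)i+tj$ and $k=\lfloor s+U\rfloor$. Then $x_k\in M_t(x_i,x_j)$ and $\E k=s$.

Being supported on two consecutive integers, $k$ has the least variance among integer-valued variables with mean $s$. Comparison with a binomial variable gives $\operatorname{Var}k\le t(1-t)n$. Hence
\begin{align*}
 \E\log w_k-(1-t)\log w_i-t\log w_j&=\frac{\log q}2\big(t(1-t)n^2-\operatorname{Var}k\big)\\
 &\ge\frac{\log q}2\,t(1-t)n(n-1).
\end{align*}
Thus Lemma \ref{PL1} applies to the sequences $f(x_i)w_i$, $g(x_i)w_i$ and $h(x_i)w_i$.
\end{proof}

For the counting measure on $\{0,1\}^d$ we may take $q=e^{2/d}$, by Example \ref{ex-prod} (for $d=1$ there are no two-step pairs). Choosing $f=\one_A$, $g=\one_B$ and $h$ a multiple of $\one_{M_t(A,B)}$ gives \eqref{intro-bm}. The same inequality holds for every product measure on the cube.

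\subsection{Dilation Inequalities}

\begin{defn}
For $A\subset V$ and $\delta\in(0,1)$, let $A_\delta$ be the set of $z\in A$ such that every geodesic $z=x_0,x_1,\dots,x_m$ satisfies
\[
 |\{1\le i\le m:x_i\in A\}|\ge(1-\delta)m .
\]
\end{defn}

When $G$ is an interval $I\subset\Z$, this is the set considered in \cite{MM}. It is proved in \cite[Theorem 3.10]{MM} that every finite log-concave measure $\nu$ on $I$ satisfies
\begin{equation}\label{MMdil}
 \nu(A)\ge\nu(A_\delta)^\delta\,\nu(I)^{1-\delta},\qquad A\subset I .
\end{equation}

\begin{thm}\label{dilation}
Let $\mu$ be a finite measure that is log-concave on $G$. For all $A\subset V$ and $\delta\in(0,1)$,
\[
 \mu(A)\ge\mu(A_\delta)^\delta\,\mu(V)^{1-\delta}.
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{four} with $f_1=\one_{A_\delta}$, $f_2=1$, $f_3=f_4=\one_A$, $\alpha=\delta$ and $\beta=1-\delta$. It remains to consider a log-affine measure on a geodesic $x_0,\dots,x_m$. Let $I=\{0,\dots,m\}$ and $A'=\{i:x_i\in A\}$. Every subpath leaving $x_i$, in either direction, is a geodesic of $G$. So $x_i\in A_\delta$ implies $i\in A'_\delta$, and the required inequality follows from \eqref{MMdil}.
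\end{proof}

\begin{remark}
For $d\ge2$, a geodesic of $\Z^d$ need not stay close to a Euclidean segment, and $A_\delta$ is tested against all geodesics. Theorem \ref{dilation} is thus a statement about the graph metric, and rescaling it does not give back the Euclidean inequality of \cite{NSV}. Straight needles cannot be required in Theorem \ref{main}, since $G$ may be any monotone staircase in $\Z^2$. We do not know whether they can be taken nearly straight for $L^\natural$-log-concave measures.
\end{remark}

\subsection{Deviation Inequalities}

Following \cite{BN,MM}, define the modulus of regularity of $f\colon V\to\R$ at $\varepsilon\in(0,1)$ by
\[
 \delta_f(\varepsilon)=\sup\frac1m\,|\{1\le i\le m:|f(x_i)|\le\varepsilon|f(x_0)|\}|,
\]
where the supremum is over all geodesics $x_0,\dots,x_m$ with $m\ge1$.

\begin{cor}
Let $\mu$ be a log-concave probability measure on $G$, and let $\delta\in(0,1)$ satisfy $\delta\ge\delta_f(\varepsilon)$. For all $\lambda>0$,
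\[
 \mu(|f|>\lambda\varepsilon)\ge\mu(|f|\ge\lambda)^\delta .
\]
In particular, if $\mathrm{Med}>0$ is a median of $|f|$, then
\[
 \mu(|f|\ge\mathrm{Med}/\varepsilon)\le2^{-1/\delta},\qquad \mu(|f|\le\varepsilon\,\mathrm{Med})\le1-2^{-\delta}.
\]
\end{cor}

\begin{proof}
Let $A=\{|f|>\lambda\varepsilon\}$. If $|f(x_0)|\ge\lambda$ and $x_i\notin A$, then $|f(x_i)|\le\varepsilon|f(x_0)|$. Hence $\{|f|\ge\lambda\}\subset A_\delta$, and Theorem \ref{dilation} applies. For the last two bounds, take $\lambda=\mathrm{Med}/\varepsilon$ and $\lambda=\mathrm{Med}$.
\end{proof}

We end with a counterpart on graphs of the Lov\'asz-Simonovits form of Borell's lemma \cite{LS}.

\begin{cor}
Let $\mu$ be a log-concave probability measure on $G$, and let $B\subset V$ be nonempty with finite diameter $\Delta$. For every integer $s\ge2$,
\[
 \mu(\{x:\dist(x,B)\ge s\})\le(1-\mu(B))^{\frac{s+\Delta}{1+\Delta}} .
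\]
\end{cor}

\begin{proof}
Suppose that a geodesic of length $m$ starts at distance at least $s$ from $B$ and contains $k\ge1$ points of $B$. Then $k\le\Delta+1$ and $m\ge s+k-1$. So $k/m\le\delta$, where $\delta=(1+\Delta)/(s+\Delta)$. Apply Theorem \ref{dilation} to $A=V\setminus B$.
\end{proof}

Equality holds, for all $s$ and $\Delta$, when $\mu$ is a geometric distribution on $\{0,1,\dots\}$ and $B=\{0,\dots,\Delta\}$. In particular, the exponent in Theorem \ref{dilation} cannot be improved.

\end{document}
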